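\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Twistor descriptions of isomonodromy without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every twistor space in Hitchin's description of isomonodromy is shown to come from an equivariant bundle in Mason's, with no condition on the group or on the singularities. The bundle is defined near a line in the projective space of a commutative algebra. The construction also describes the deformations of ramified systems with any reductive structure group.
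\end{abstract}

\section{Introduction}

Twistor theory turns differential equations into questions about families of rational curves. For the isomonodromy problem this has been done in two ways. In Hitchin's \cite{H}, a Lie algebra acts on a complex manifold of its own dimension, and linear ODEs are read off from the action along the curves. In Mason's \cite{MW}, the manifold is a fixed model and the ODEs come from an equivariant bundle over it.

Woodhouse \cite{W2} showed how to pass from the first description to the second when the singularities are generic. He put the polar part of the connection into diagonal form and used its entries as coordinates on the second twistor space. That method does not reach nilpotent leading coefficients, resonances, or points at which the formal type changes. This note removes the restriction, and takes the model to be the projective space $\PP(R)$ of a finite-dimensional commutative algebra $R$. There are three results.
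\begin{itemize}
\item For any complex Lie group, every Hitchin twistor space comes from an equivariant bundle near a line in some $\PP(R)$. So does every integrable deformation of a rational system in which the poles remain distinct (Theorem \ref{t1}).
\item For a general twistor curve, the passage can be made without extra parameters if and only if a certain module of 1-forms is generated by closed forms (Theorem \ref{t2}).
\item For a reductive group and singularities of any formal type, one bundle gives all the admissible isomonodromic deformations. With a suitable choice of gauge at the poles, $R$ is locally the space of deformation parameters (Theorem \ref{t3}).
\end{itemize}
The idea is to keep only the orders of the poles of the connection in the different directions, and to record these in the multiplication table of $R$. All the results are local: manifolds and bundles are germs along one rational curve.

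\section{Abelian reductions of the self-duality equations}

Ward's transform \cite{Wa} identifies anti-self-dual Yang--Mills fields with holomorphic bundles that are defined near a line in $\CP_3$ and are trivial on it. The same transform on $\CP_{N-1}$ gives the generalized anti-self-duality equations on the Grassmannian of lines, and symmetry reductions correspond to equivariant bundles \cite{MW}.

Mason and Woodhouse obtained the Painlev\'e equations in this way from abelian subgroups of ${\rm PGL}(4,\C)$, and the Schlesinger equations from the diagonal subgroup of ${\rm PGL}(N,\C)$ \cite{MW2,MW}. Kimura and his collaborators have studied the systems attached to the centralizer of any regular matrix \cite{KN,KT}. In these a pole of order $r+1$ carries $r+1$ parameters, which is in general too few when the structure group has rank greater than one. To reach all the generic deformations of Jimbo, Miwa and Ueno \cite{JMU}, Woodhouse replaced projective space by the total space of a sum of line bundles \cite{W1,W2}.

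The units of any commutative algebra $R$ act on $\PP(R)$ with an open orbit (compare \cite{HT}). Centralizers of regular matrices are the case in which $R$ has one generator, and we shall allow more. Such an algebra has appeared in the subject before. For generic systems with the general linear group, Woodhouse \cite{W3} found a commutative multiplication on the tangent spaces of the deformation manifold. He used it to write the deformation equations in a dual form, closely related to (\ref{alpha}) below, as a reduction of a generalized self-duality equation with a larger gauge group. Here the group is arbitrary and is not enlarged, and nothing is assumed about eigenvalues.

Isomonodromic deformations at non-generic and ramified singularities have been treated by other methods; see \cite{B,I,DRY}. What is added here is their description by equivariant bundles.

\section{Flat connections near a rational curve}

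Let $G$ be a complex Lie group with Lie algebra $\g$. We use matrix notation. In a local trivialization of a principal bundle $P$, with fibre coordinate $y$, a connection is written $\rd-\alpha$. It is flat if $\rd\alpha=\alpha\wedge\alpha$, and gauge transformations act by
$$g[\alpha]=g\alpha g^{-1}+\rd g\,g^{-1}.$$
The horizontal spaces are the kernels of the form
$$\omega_P=y^{-1}\rd y-y^{-1}\alpha y$$
on $P$. In the flat case $\omega_P$ satisfies the Maurer--Cartan equation $\rd\omega+\omega\wedge\omega=0$.

Write $\Omega$ for the sheaf of holomorphic 1-forms. When $\alpha$ is meromorphic, let $\cE(\alpha)$ be the $\cO$-module generated by $\Omega$ and the components of $\alpha$. It is unchanged by holomorphic gauge transformations. If $f$ is a holomorphic map whose image is not contained in the polar set, then $\cE(f^*\alpha)=\Omega+f^*\cE(\alpha)$, where $f^*\cE$ is the module generated by the pull-backs.

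A vector bundle on $\CP_1$ that is spanned at one point by global sections is a sum of line bundles of non-negative degree, and so has $H^1=0$. If the normal bundle $\cN$ of a rational curve $X$ has $H^1(X,\cN)=0$, then by Kodaira's theorem \cite{K} the curves near $X$ form a manifold with tangent space $H^0(X,\cN)$.

The following standard argument will be used to build bundles.

\begin{lemma}\label{glue}
Let $X\cong\CP_1$ be embedded in a complex manifold $W$, and meet a hypersurface $\Sigma$ transversally at smooth points $p_1,\dots,p_n$. Let $A\,\rd\zeta$ be a $\g$-valued meromorphic form on $X$ with poles among the $p_i$. Suppose given, near each $p_i$, a flat meromorphic form $\alpha_i$ with poles in $\Sigma$ that restricts to $A\,\rd\zeta$ on $X$.

Then near $X$ there is a $G$-bundle with a flat connection, holomorphic off $\Sigma$, which is $A\,\rd\zeta$ in a trivialization over $X$, and is $\alpha_i$ in an extension of that trivialization near $p_i$. It is unique up to isomorphism.
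\end{lemma}

\begin{proof}
Shrink $W$ to a smooth tubular neighbourhood $W\to X$ in which the fibres over the $p_i$ make up $\Sigma$. Pull back the flat bundle on $X\setminus\Sigma$ to $W\setminus\Sigma$. The result is holomorphic, because it has constant transition functions. Over a small punctured disc around $p_i$, parallel transport along the fibres identifies it with the trivial bundle with connection $\alpha_i$. Use this identification to extend it across $\Sigma$. The same parallel transport gives uniqueness.
\end{proof}

\section{Local form of the poles}

A \emph{type} is a list of integers $\br=(r;r_1,\dots,r_k)$ with $r\geq0$, $k\geq0$ and $r\geq r_j\geq1$. On $\C^{1+k}$, with coordinates $(x,w)$, let $\cE_\br$ be the module with basis
\begin{equation}\label{basis}
\frac{\rd x}{x^{r+1}},\qquad \frac{\rd w_j}{x^{r_j}}.
\end{equation}
Modules of this kind are familiar in smooth geometry as rescaled and scattering cotangent bundles \cite{L}. Any meromorphic $\alpha$ with poles in $x=0$ has $\cE(\alpha)\subset\cE_\br$ near the origin if $\br=(r;r,\dots,r)$ with $r$ large.

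To the type $\br$ we attach the local algebra
$$R_\br=\C[\eps,m_1,\dots,m_k]\big/\big(\eps^{r+1},\ \eps^{r_j}m_j,\ m_im_j\big),$$
which has dimension $1+r+\sum r_j$, and the map
$$\sigma:\C^{1+k}\to R_\br,\qquad \sigma(x,w)=x-\eps-\sum w_jm_j.$$

\begin{lemma}\label{slice}
The components of $\rd\sigma/\sigma$ generate $\cE_\br$. If $r\geq1$, then for $u\in R_\br$ near $-\eps$ there is a holomorphic factorization
$$u=c(u)\,\sigma(\rho(u)),$$
in which $c(u)$ is invertible and $\rho$ is a submersion to $\C^{1+k}$. Moreover $\rho\circ\sigma$ is the identity, $c\circ\sigma=1$, and $\rho$ is unchanged when $u$ is rescaled.
\end{lemma}

\begin{proof}
Since $m_im_j=0$,
$$\frac{\rd\sigma}{\sigma}=\frac{\rd x}{x-\eps}-\sum_j\rd\Big(\frac{w_jm_j}{x-\eps}\Big).$$
Up to sign, the components are $\rd x/x^{l+1}$ for $0\leq l\leq r$, and $\rd(w_j/x^l)$ for $1\leq l\leq r_j$. As $r_j\leq r$, the latter equal $\rd w_j/x^l$ modulo $\rd x/x^{r+1}$. This proves the first statement.

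For $r\geq1$, choose a linear complement $C$ to the annihilator of $\eps$, with $1\in C$. The map $(c,x,w)\mapsto c\,\sigma(x,w)$ from $C\times\C^{1+k}$ to $R_\br$ has derivative
$$(\dot c,\dot x,\dot w)\mapsto-\eps\dot c+\dot x-\sum\dot w_jm_j$$
at $(1,0,0)$. This is bijective, because $1,m_1,\dots,m_k$ is a basis of $R_\br/\eps R_\br$. The local inverse is $(c,\rho)$. Rescaling $u$ only rescales $c$.
\end{proof}

We shall also need to recognize the modules (\ref{basis}). Let $\Sigma=\{x=0\}$ be a smooth hypersurface through $p$. Call a module $\cE$ of meromorphic 1-forms \emph{ordinary} at $p$ if it has a basis $x^{-s_j}\eta_j$, where the $\eta_j$ are a basis of $\Omega$ and the $s_j$ are non-negative integers, not all zero.

\begin{lemma}\label{normal}
If $\cE$ is ordinary at $p$ and is generated by closed forms, then it has the basis (\ref{basis}) in some coordinates centred at $p$, with $r\geq r_j\geq0$.
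\end{lemma}

\begin{proof}
For $l\geq 1$, the restrictions to $\Sigma$ of the elements of $x^l\cE\cap\Omega$ are the sections of a sub-bundle $K_l$ of the ambient cotangent bundle. It is spanned by the $\eta_j$ with $s_j\geq l$.

Put $r+1=\max s_j$. A closed meromorphic form is the sum of an exact meromorphic form and a constant multiple of $\rd x/x$, and differentiation raises the order of a pole by one. So each closed generator is
$$\rd(f/x^r)+c\,\rd x/x,$$
with $f$ holomorphic and $c$ constant. If $r=0$, then $\cE=\Omega+\cO\,\rd x/x$ and the lemma holds.

Suppose that $r\geq1$. As $K_{r+1}\neq0$, some generator has $f(p)\neq0$. By the implicit function theorem, $v^{-r}+cx^r\log v=f$ has a non-vanishing holomorphic solution $v$. When $x$ is replaced by $xv$, that generator becomes $(cx^r-r)\,\rd x/x^{r+1}$. Thus $\cE$ is generated by $\rd x/x^{r+1}$ and some forms $x^{-r}\rd f_a$, with $f_a$ holomorphic.

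We now use descending induction on $l$, starting from $l=r$. Suppose that $\cE$ is generated by
$$\frac{\rd x}{x^{r+1}},\qquad \frac{\rd w_j}{x^{r_j}}\quad(r\geq r_j>l),\qquad \frac{\rd f_a}{x^l},$$
where $\rd x$ and the $\rd w_j$ are independent at $p$, and $l\geq1$. By this independence, $K_l$ is spanned by $\rd x$, the $\rd w_j$ and the $\rd f_a$. Adjoin some of the $f_a$ to the $w_j$, with $r_j=l$, so that $\rd x$ and the $\rd w_j$ become a frame of $K_l$.

On $\Sigma$, the differential of each remaining $f_a$ lies in the span of the $\rd w_j$. Hence $f_a=g_a(w)+xf_a'$ for holomorphic $g_a$ and $f_a'$. Modulo the generators already chosen, $x^{-l}\rd f_a$ equals $x^{1-l}\rd f_a'$. This completes the step. At $l=0$, extend $x,w_j$ to a coordinate system and put $r_j=0$ for the new coordinates.
\end{proof}

\section{Two constructions}

\subsection*{First construction}

A \emph{Hitchin space} is a complex manifold $\cZ$ of dimension $\dim\g$, with a homomorphism $\phi$ from $\g$ to its holomorphic vector fields and an embedded curve $X\cong\CP_1$. We require that $\phi:\g\to T_z\cZ$ be bijective off a hypersurface $\Sigma$, and that $X$ meet $\Sigma$ transversally at smooth points $p_i$. Nothing else is assumed.

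The form $\omega_\cZ=\phi^{-1}$ is meromorphic and satisfies the Maurer--Cartan equation, so $\alpha_\cZ=-\omega_\cZ$ is flat. Its components are a basis of $\cE_\cZ=\cE(\alpha_\cZ)$. The action spans the normal bundle of $X$ at a general point, so Kodaira's theorem applies. Restricting $\alpha_\cZ$ to the curves near $X$ gives the isomonodromic family of systems $\rd y/\rd\zeta=Ay$. We put
$$\delta=\deg T\cZ|_X.$$
This is the number of zeros of $\det\phi$ on $X$, counted with multiplicity.

\subsection*{Second construction}

Let $R$ be a finite-dimensional commutative algebra with unit. It is a product of local algebras, with characters $\chi_1,\dots,\chi_n$. The abelian group $H=R^\times/\C^*$, with Lie algebra $\h=R/\C$, acts linearly on $\PP(R)$. The action is free and transitive off the hyperplanes $\chi_i=0$.

A non-scalar $t\in R$ determines a line
$$X_t:\ \zeta\mapsto[\zeta-t],\qquad\infty\mapsto[1].$$
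Fix a non-scalar $t_0$ for which the numbers $a_i=\chi_i(t_0)$ are distinct. Then $X_{t_0}$ meets the hyperplanes transversally at distinct points $p_i$, where $\zeta=a_i$. A \emph{Mason bundle} is a holomorphic principal $G$-bundle $P$ near $X_{t_0}$, trivial on that line, with a lift of the action of $\h$. Every nearby parametrized line is carried to some $X_t$ by an element of $H$.

Let $\cE_R$ be the module of forms whose contractions with the generators of $\h$ are holomorphic. It has a basis of closed forms $\psi(\rd u/u)$, where $u\in R$ is the homogeneous coordinate and $\psi\in R^*$ has $\psi(1)=0$.

For a local lift $u$, the module $\cE_R$ is also generated by $\Omega$ and all the components of $\rd u/u$. To see this, normalize the lift by $\ell(u)=1$, with $\ell$ linear. The functional $b\mapsto\ell(ub)$ then takes the value $1$ on $1$ and vanishes on $\rd u/u$, so a multiple of it can be subtracted from any $\psi$.

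A lift of the action to $P$ is the same as a flat meromorphic connection $\alpha$ with
\begin{equation}\label{equiv}
\cE(\alpha)\subset\cE_R,
\end{equation}
the lifted generators being the horizontal lifts. An element of $\h$ acts trivially at a point of $P$ exactly when every element of $\cE(\alpha)$ annihilates it there. By Nakayama's lemma, $\h$ therefore acts freely on $P$ exactly when equality holds in (\ref{equiv}).

\begin{proposition}\label{real}
Let $A\,\rd\zeta$ be a rational form with poles among $a_1,\dots,a_n\in\C$. For each $i$, let $\alpha_i$ be a flat form near the origin in $\C^{1+k_i}$ that equals $A(a_i+x)\,\rd x$ on $w=0$ and has $\cE(\alpha_i)\subset\cE_{\br_i}$. Put
$$R=\prod R_{\br_i},\qquad t_0=(a_1+\eps_1,\dots,a_n+\eps_n),$$
and suppose that $R\neq\C$.

Then there is a Mason bundle whose system on $X_{t_0}$ is $A$, and whose connection near $p_i$ is $\rho_i^*\alpha_i$ for a submersion $\rho_i$. If $\cE(\alpha_i)=\cE_{\br_i}$ for every $i$, then $\h$ acts freely.
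\end{proposition}

\begin{proof}
If $R_{\br_i}\neq\C$, put $\rho_i[u]=\rho(u_i)$, where $u_i$ is the $i$th component of $u$ and $\rho$ is as in Lemma \ref{slice}. If $R_{\br_i}=\C$, let $\rho_i$ be a defining function for $\chi_i=0$ that equals $\zeta-a_i$ on $X_{t_0}$. In both cases $\rho_i$ maps $X_{t_0}$ to $(\zeta-a_i,0)$.

The other components of $u$ are invertible near $p_i$. So Lemma \ref{slice} gives $\cE_R=\Omega+\rho_i^*\cE_{\br_i}$. Now apply Lemma \ref{glue} to the forms $\rho_i^*\alpha_i$, and use (\ref{equiv}).
\end{proof}

We note for later use that, when $R_{\br_i}\neq\C$,
\begin{equation}\label{lines}
\rho_i[\zeta-t]=(\zeta-a,w)\qquad\text{if}\qquad t_i=a+\eps+\sum w_jm_j.
\end{equation}

The reduced field equations are the Schlesinger equations, with $R$ in place of $\C^n$.

\begin{proposition}\label{schl}
Isomorphism classes of Mason bundles correspond bijectively to germs at $t_0$ of holomorphic maps $\Phi:R\to{\rm Hom}(R/\C,\g)$, up to constant conjugation, for which
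\begin{equation}\label{alpha}
\alpha=\Phi\Big(\frac{\rd\zeta-\rd t}{\zeta-t}\Big)
\end{equation}
is flat. The system on $X_t$ is $A=\Phi\big((\zeta-t)^{-1}\big)$.
\end{proposition}

\begin{proof}
Put $\pi(\zeta,t)=[\zeta-t]$. Triviality on $\CP_1$ is an open condition, so a frame at $[1]$ trivializes $\pi^*P$ for $t$ near $t_0$. By (\ref{equiv}), near $\zeta=a_i$ the connection form is $\Psi_i(\rd\log(\zeta-t))$ plus a holomorphic form, where $\Psi_i(\zeta,t):R\to\g$ is holomorphic. Define
$$\Phi(b)=\sum_i\frac1{2\pi{\rm i}}\oint\Psi_i\Big(\frac b{\zeta-t}\Big)\rd\zeta,$$
with the $i$th integral taken around $a_i$.

The sum of the principal parts of the $\Psi_i(b/(\zeta-t))$, evaluated at a point $\zeta'$ outside the contours, is found by inserting the factor $(\zeta'-\zeta)^{-1}$. This differs from $(\zeta'-t)^{-1}$ by $\zeta-t$ times a function holomorphic inside the contours. The sum is therefore $\Phi(b/(\zeta'-t))$.

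So the components of the difference between the connection form and (\ref{alpha}) are entire in $\zeta$. They vanish at infinity, and hence identically. There is no pole at infinity, so $\Phi(1)=0$.

Conversely, suppose that (\ref{alpha}) is flat. It vanishes along the fibres of $\pi$, where $\rd\log(\zeta-t)$ is a scalar. Near $(a_i,t_0)$ the map $\pi$ is a submersion, so $\alpha$ is the pull-back of a flat form that satisfies (\ref{equiv}). Lemma \ref{glue} gives $P$. Its uniqueness statement, applied in $\PP(R)$ and in $\CP_1\times R$, shows that the two constructions are mutually inverse.
\end{proof}

Written out, flatness says that $\partial_1\Phi=0$ and that
$$(\partial_c\Phi)\Big(\frac b{\zeta-t}\Big)-(\partial_b\Phi)\Big(\frac c{\zeta-t}\Big)
=\Big[\Phi\Big(\frac b{\zeta-t}\Big),\Phi\Big(\frac c{\zeta-t}\Big)\Big]$$
for all $b,c\in R$. Here $\partial_b$ is the derivative in $t$ in the direction $b$.

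\section{From the second construction to the first}

Let $P$ be a Mason bundle, and let $\tilde X\subset P$ be a section over $X_{t_0}$. We say that a Hitchin space $\cZ$ is the \emph{switch} of $P$ if there is a holomorphic submersion $\kappa$ from a neighbourhood of $\tilde X$ to $\cZ$ that maps $\tilde X$ isomorphically onto $X$ and satisfies
$$\kappa^*\omega_\cZ=\omega_P.$$
Such a map commutes with the actions of $\g$, and away from the poles its fibres are the orbits of $\h$. Thus $\cZ$ is the local leaf space of the unique foliation that extends these orbits, and it is determined by $P$ and $\tilde X$. When $\h$ acts freely, this is the switch map of \cite{MW,W2}. The quotient construction in the next proof follows \cite{W1}.

\begin{proposition}\label{exist}
A Mason bundle has a switch if and only if $\cE(\alpha)$ is locally free along $X_{t_0}$ and the form $A\,\rd\zeta$ on that line has no zeros.
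\end{proposition}

\begin{proof}
Suppose that there is a switch. Then $\phi(A)=-\partial_\zeta$, so $A\,\rd\zeta$ has no zeros. The module $\cE(\omega_P)=\Omega+\kappa^*\cE_\cZ$ is locally free. In a local trivialization it is the direct sum of the pull-back of $\cE(\alpha)$ and a free module, so $\cE(\alpha)$ is locally free as well.

Conversely, suppose that both conditions hold. The dual of $\cE(\alpha)$ consists of the holomorphic vector fields $Y$ for which $\alpha(Y)$ is holomorphic. Their horizontal lifts span a sub-bundle $V\subset TP$. It is $G$-invariant and integrable, since it is so away from the poles.

The curve $\tilde X$ is nowhere tangent to $V$. At a point where $\alpha$ is holomorphic, this is because $A\,\rd\zeta\neq0$. At a pole, it is because every such $Y$ is tangent to the polar hyperplane. Indeed, if $Y$ were transverse, we could choose a holomorphic gauge with $\alpha(Y)=0$. Flatness would then make $\alpha$ invariant along $Y$, and hence holomorphic.

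Choose a smooth real submanifold $\cZ\supset\tilde X$ complementary to $V$. Near $\tilde X$ it inherits a complex structure from the local leaf spaces, and the projection $\kappa$ along the leaves is holomorphic. The action of $\g$ and the form $\omega_P$ descend to $\cZ$. The polar set of $\omega_P$ is smooth and transverse to $\tilde X$, so the same is true of $\Sigma$ and $X$.
\end{proof}

\begin{proposition}\label{family}
Let $\cZ$ be the switch of $P$. Then $\kappa$ induces a submersion from the manifold of lifted lines near $\tilde X$ to the manifold of curves near $X$, and corresponding curves carry the same linear system. Also $\dim R\geq\delta$, with equality if and only if $\h$ acts freely along $\tilde X$.
\end{proposition}

\begin{proof}
Let $V$ be the kernel of $\rd\kappa$ along $\tilde X$. The action gives a map $\h\otimes\cO\to V$ which is bijective at a general point. Hence $H^1(V)=0$ and $\deg V\geq0$, with equality exactly when the action is free. Since $TP|_{\tilde X}$ has degree $\dim R$, we have $\dim R=\delta+\deg V$.

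From the sequence $0\to V\to\cN_{\tilde X}\to\cN_X\to0$ we get that $H^1(\cN_{\tilde X})=0$, and that $H^0(\cN_{\tilde X})\to H^0(\cN_X)$ is onto. The curves near $\tilde X$ project isomorphically onto lines, so Kodaira's theorem gives the submersion. The linear systems are the restrictions of $-\omega_P$ and $-\omega_\cZ$, and these agree.
\end{proof}

\section{From the first construction to the second}

\begin{theorem}\label{t1}
Let $G$ be any complex Lie group.
\begin{itemize}
\item[(i)] Every Hitchin space is the switch of a Mason bundle. The two therefore describe the same isomonodromic family.
\item[(ii)] Let $\alpha$ be a flat meromorphic form on $\CP_1\times M$, where $M$ is a neighbourhood of $0$ in $\C^k$, with poles in disjoint sections $\zeta=a_i(w)\in\C$. Then near $w=0$ it is gauge-equivalent to the pull-back of a flat form (\ref{alpha}) by an embedding of $M$ in some $R$.
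\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose the coordinate $\zeta$ on $X$ so that the $p_i$ are at finite points $a_i$. The rank of $\phi$ is constant on orbits, so the orbit through $p_i$ lies in $\Sigma$ and is not tangent to $X$. There is therefore a submanifold $S_i$ through $p_i$ that contains the germ of $X$ and is complementary to the orbit.

Take coordinates $(x,w)$ on $S_i$ in which $\Sigma$ is $x=0$, the curve $X$ is $w=0$, and $x=\zeta-a_i$ on $X$. Let $\alpha_i$ be the restriction of $\alpha_\cZ$ to $S_i$, and choose $\br_i$ with $\cE(\alpha_i)\subset\cE_{\br_i}$. Proposition \ref{real} gives a Mason bundle $P$, trivialized over $X_{t_0}$. Near $p_i$ its connection is the pull-back of $\alpha_\cZ$ by a submersion $\rho_i$ to $S_i$. Let $\tilde X$ be the section $y=1$, and identify it with $X$ by means of $\zeta$.

The action of $\g$ on $\cZ$ integrates to a local right action of $G$. Near the point of $\tilde X$ over $p_i$, put
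$$\kappa(v,y)=\rho_i(v)\cdot y.$$
This is a submersion, since $S_i$ is complementary to the orbit. It maps $\tilde X$ to $X$, and
$$\kappa^*\omega_\cZ=y^{-1}(\rho_i^*\omega_\cZ)y+y^{-1}\rd y=\omega_P.$$

At any other point of $\tilde X$, and at the corresponding point of $X$, the forms $\omega_P$ and $\omega_\cZ$ are holomorphic solutions of the Maurer--Cartan equation, and $\omega_\cZ$ is a coframe. By the Frobenius theorem there is a unique germ $\kappa$ that takes the one point to the other and has $\kappa^*\omega_\cZ=\omega_P$. It is a submersion, because $\omega_P$ is onto $\g$. The two forms agree on $\tilde X\cong X$, so by the same uniqueness $\kappa$ restricts to the identification of the curves.

Uniqueness also shows that these germs agree with one another and with the maps defined at the poles. They therefore define $\kappa$ on a neighbourhood of $\tilde X$. The second statement follows from Proposition \ref{family}.

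(ii) Near the $i$th pole, use $x=\zeta-a_i(w)$ and $w$ as coordinates. Apply Proposition \ref{real}, with $\alpha_i=\alpha$ and $\br_i=(r;r,\dots,r)$ for large $r$. Define $t:M\to R$ by
$$t_i(w)=a_i(w)+\eps+\sum w_jm_j.$$
By (\ref{lines}), the pull-back of $P$ under $(\zeta,w)\mapsto[\zeta-t(w)]$ has connection form $\alpha$ on $w=0$ and near each pole. By Lemma \ref{glue}, it is isomorphic to the given connection. Now use Proposition \ref{schl}.
\end{proof}

The proof of (i) needs only the maps $\rho_i$. When there are at least two poles, it therefore applies also to the standard spaces of \cite{W2}, if the abelian algebra $\mathfrak t$ there is replaced by a vector space of large enough dimension. In the notation of that paper, the polar forms at the $i$th pole are $\rd Z/Z$ and the components of $\rd(W/Z^r)$. At a point where the component $W^0$ is nonzero, one takes $x=Z(W^0)^{-1/r}$ and $w_j=W^j/W^0$.

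We next ask when the bound $\dim R\geq\delta$ is attained. The local ring at a general point of $\Sigma$, localized along $\Sigma$, is a discrete valuation ring, and over it the matrix of $\phi$ has a Smith normal form. So $\cE_\cZ$ is ordinary outside a nowhere dense analytic subset of $\Sigma$. The normal bundle of $X$ is spanned by its sections, and so a general curve of the family meets $\Sigma$ only at ordinary points.

\begin{theorem}\label{t2}
Suppose that $\cE_\cZ$ is ordinary at each $p_i$. The following are equivalent.
\begin{itemize}
\item[(a)] $\cZ$ is the switch of a Mason bundle on which $\h$ acts freely, that is, one with $\dim R=\delta$.
\item[(b)] Near each $p_i$, the module $\cE_\cZ$ is generated by closed forms.
\end{itemize}
When they hold, one can take $R=\prod R_{\br_i}$, where the type $\br_i=(r;r_1,\dots,r_k)$ is such that $x^{r+1},x^{r_1},\dots,x^{r_k}$ are the non-trivial elementary divisors of $\phi$ at $p_i$.
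\end{theorem}

\begin{proof}
Assume (a), so that $\cE(\alpha)=\cE_R$ for the connection $\alpha$ on $P$. Near $p_i$, choose a section $s$ of $\kappa$ that maps $X$ to $\tilde X$, and let $f$ be its projection to $\PP(R)$. Then $\alpha_\cZ=-s^*\omega_P$ is gauge-equivalent to $f^*\alpha$. Hence $\cE_\cZ=\Omega+f^*\cE_R$, which is generated by closed forms.

Assume (b), and take the coordinates of Lemma \ref{normal} at $p_i$. Since $r\geq r_j$, the module is unchanged if we subtract a function of $x$ from $w$, or replace $x$ by another coordinate that is a function of $x$. So we can assume that $X$ is $w=0$, with $x=\zeta-a_i$ on it.

The tangent space to the orbit at $p_i$ is spanned by the $\partial/\partial w_j$ with $r_j=0$. In the proof of Theorem \ref{t1}, take $S_i$ to be the set on which these $w_j$ vanish. Then $\cE(\alpha_i)=\cE_{\br_i}$, and the action is free by Proposition \ref{real}. Here $R\neq\C$, because $A\,\rd\zeta$ is nonzero and so cannot have just one simple pole.
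\end{proof}

In the generic setting of \cite{W2}, the connection is gauge-equivalent to $\rd\tau+m\,\rd\log x$ plus a holomorphic form, with $m$ constant. Condition (b) is then automatic.

In general (b) can fail, because it forces the stabilizer of $p_i$ in $\g$ to be abelian. Indeed, suppose that two generators $Y,Y'$ vanish at $p_i$ and that $\eta\in\cE_\cZ$ is closed. Then
$$\eta([Y,Y'])=Y\eta(Y')-Y'\eta(Y)$$
vanishes at $p_i$. Under (b), the values of such forms $\eta$ at $p_i$ span $\g^*$.

For an example, let ${\rm GL}(2,\C)$ act by right multiplication on the space of $2\times2$ matrices, compactified to $\CP_4$, and let $X$ be a general line. The system on $X$ is Fuchsian, with diagonalizable but resonant residues. The stabilizer of a matrix of rank one is not abelian. So this Hitchin space is a switch, but it is not the switch of any free action.

\section{Ramified singularities}

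We now start from a single system $A\neq0$ and describe all its deformations. Let $G$ be a connected reductive algebraic group, with a faithful representation.

Let $x=\zeta-a_i$ be the coordinate at a pole. The formal reduction theorem \cite{BV,F} gives a root $z=x^{1/\nu}$ and an element $\hat g\in G(\C((z)))$ such that
$$A\,\rd x=\hat g\big[\rd Q+L\,\rd x/x\big],\qquad \hat g(e^{2\pi{\rm i}/\nu}z)=\hat g(z)\,\theta.$$
Here $Q$ is a polynomial in $1/z$ without constant term, whose coefficients are semisimple and commute with each other and with $L\in\g$. The element $\theta\in G$ is constant, so $\theta^\nu=1$.

Call a $\g$-valued series $q$ \emph{twisted} if $\Ad_\theta\,q(e^{2\pi{\rm i}/\nu}z)=q(z)$. This says that $\Ad_{\hat g}q$ is a series in $x$. Both $Q$ and $L$ are twisted.

Let $\z$ be the centre of the centralizer of $Q$. Write $\deg$ for the order of a pole, measured in powers of $x$, with $\deg=0$ when there is no pole. Let $\Lambda$ be the $\C\{x\}$-module of convergent twisted $\z$-valued Laurent series $q$ such that
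$$\deg q\leq\deg Q,\qquad\deg\beta(q)\leq\deg\beta(Q)$$
for every nonzero weight $\beta$ of $\z$ on $\g$. Let $\Lambda_+$ be the submodule of series with no pole.

The small \emph{admissible} deformations of $Q$ are obtained by adding the principal part of a small element of $\Lambda$. This is the local form of the notion in \cite{B,DRY}; the first inequality serves only to bound the component in the centre of $\g$. With the positions of the poles included, the space of deformation parameters $\cB$ is a neighbourhood of $(a_i,Q_i)_i$ in $\prod_i(\C\times\Lambda_i/\Lambda_{i+})$.

The module $\Lambda/\Lambda_+$ is annihilated by $x^r$, where $r=\lceil\deg Q\rceil$, and its element $xQ'$ has order exactly $x^r$. That element therefore generates a direct summand, and
\begin{equation}\label{module}
\Lambda/\Lambda_+\cong\cO/x^r\oplus\cO/x^{r_1}\oplus\dots\oplus\cO/x^{r_k},
\end{equation}
with generators $xQ',q_1,\dots,q_k$. This defines a type $\br$ with $\dim R_\br=1+\dim\Lambda/\Lambda_+$.

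We say that $A$ is \emph{adapted} at the pole if $\hat g[L\,\rd x/x]$ has at most a simple pole and $\Ad_{\hat g}q$ has no pole for any $q\in\Lambda_+$. Simple poles are adapted, and so are the generic poles of \cite{JMU}. The condition is a normalization of the gauge, as the next lemma shows.

\begin{lemma}\label{adapt}
We can write $\hat g=\hat h g$, with $\hat h\in G(\C[[x]])$ and $g$ convergent. Every system can be made adapted by a local meromorphic gauge transformation.
\end{lemma}

\begin{proof}
The elements of $\z$ fixed by $\theta$ commute with each other and with $L$. So they lie, together with $L$, in a Borel subalgebra $\mathfrak b$ of $\g^\theta$. Take a maximal torus with Lie algebra in $\mathfrak b$. It contains $\theta$, so $\theta=\exp(2\pi{\rm i}\mu)$, where $\nu\mu$ is a cocharacter.

Then $\hat gx^{-\mu}$ is a series in $x$. By the Birkhoff decomposition it is the product, in either order, of an element of $G(\C[[x]])$ and an element of $G(\C[x,x^{-1}])$. One order gives the first statement. The other shows that after a meromorphic gauge transformation we may take $g=x^\mu$.

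It remains to choose $\mu$. Let $\lambda$ be a small generic real element of the Cartan subalgebra that is positive on the roots of $\mathfrak b$. Every alcove has a translate under the coroot lattice with a vertex at the origin. So we can arrange that $|\beta(\mu-\lambda)|<1$ for all roots $\beta$. Then $\beta(\mu)\geq-1$, with strict inequality for the roots of $\mathfrak b$.

Now let $q$ be $L$ or an element of $\Lambda_+$. Its constant term lies in $\mathfrak b$, so $\Ad_{x^\mu}q$ has a pole of order less than one. Being a series in $x$, it has no pole.
\end{proof}

\begin{theorem}\label{t3}
Let $G$ be connected and reductive, and let $A$ be any nonzero rational system.
\begin{itemize}
\item[(i)] There is a Mason bundle with system $A$ on $X_{t_0}$ such that every point of $\cB$ near the given one is realized on a line $X_t$, by a system with the same monodromy and Stokes data.
\item[(ii)] If $A$ is adapted at each pole, then one can take $R=\prod R_{\br_i}$, with the types given by (\ref{module}). The map that sends $t$ to the poles and irregular types of the system on $X_t$ is then a local biholomorphism from $R$ to $\cB$, and $\h$ acts freely.
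\end{itemize}
\end{theorem}

The proof needs a local deformation at each pole. We obtain it by the classical method of deforming the Stokes cocycle (compare \cite{M}), and give the details for a general group.

\begin{lemma}\label{local}
Let $q_1,\dots,q_k\in\Lambda$, and put
$$q_w=\sum w_jq_j,\qquad\alpha^0=g\big[\rd(Q+q_w)+L\,\rd x/x\big].$$
Near the origin in $\C^{1+k}$ there is a flat meromorphic form $\alpha$, with poles in $x=0$, that equals $A\,\rd x$ on $w=0$. Its Laurent expansion is $\hat h_w[\alpha^0]$, where $\hat h_w$ is a $G$-valued formal power series in $x$ with coefficients holomorphic in $w$. Its Stokes data are independent of $w$.
\end{lemma}

\begin{proof}
The form $\alpha^0$ is flat and single-valued. Let $A^0\rd x$ be its restriction to $w=0$. Then $\hat h$ is a formal solution of the linear system $h'=Ah-hA^0$, and so is multisummable \cite{BBRS}. Summation preserves products and derivatives, so the sums are $G$-valued solutions.

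We can therefore cover a punctured disc by sectors $I$ that carry solutions $h_I$ asymptotic to $\hat h$. Choose them so that only neighbours overlap, and so that each overlap is a narrow sector around a ray on which no leading term of any $\beta(Q)$, $\beta\neq0$, is imaginary.

On an overlap, $\Xi=\log(h_I^{-1}h_J)$ is asymptotic to zero and satisfies $\Xi'=[A^0,\Xi]$. Hence
$$\Xi=\Ad_g\sum_\beta e^{\beta(Q)}x^{{\rm ad}\,L}\,\Xi_\beta,$$
where $\Xi_\beta$ is a constant vector of weight $\beta$. It vanishes unless ${\rm Re}\,\beta(Q)\leq-c|x|^{-\deg\beta(Q)}$ on the overlap, with $\beta\neq 0$ and $c>0$.

Define $\Xi(w)$ by replacing $Q$ with $Q+q_w$ in this formula. By the definition of $\Lambda$,
$$|\beta(q_w)|\leq C|w|\,|x|^{-\deg\beta(Q)}.$$
So $\Xi(w)$ decays exponentially, uniformly for small $w$. Also $\exp\Xi(w)$ preserves $\alpha^0$.

On each overlap take a smooth function $f$ of $\arg x$ that is $0$ near the edge lying inside $I$ and $1$ near the edge lying inside $J$. Put
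$$u_I=\exp(-f\,\Xi(w)),\qquad u_J=\exp((1-f)\,\Xi(w)),$$
and put $u_I=1$ off the overlaps. The forms $\bar\partial u_I\,u_I^{-1}$ fit together to give one smooth form $\gamma$, which vanishes to infinite order at $x=0$. It is a multiple of $\rd\bar x$ and is holomorphic in $w$, so it defines an integrable $\bar\partial$-operator.

By the Koszul--Malgrange theorem \cite{KM}, there is a smooth $G$-valued $v$ near the origin with $v^{-1}\bar\partial v=-\gamma$. The maps $h_I(w)=vu_I$ are holomorphic, and
$$h_I(w)^{-1}h_J(w)=\exp\Xi(w).$$
Since $v$ is holomorphic in $w$ and $\bar\partial v$ vanishes to infinite order at $x=0$, the Taylor series of $v$ along $x=0$ involves only powers of $x$. It is the common asymptotic expansion $\hat h_w$ of the $h_I(w)$. The maps $h_I(0)h_I^{-1}$ fit together to give a holomorphic $G$-valued function of $x$ near $0$. By absorbing it into $v$, we can assume that $h_I(0)=h_I$.

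Now $\alpha=h_I(w)[\alpha^0]$ is flat and independent of $I$. It has the expansion $\hat h_w[\alpha^0]$ in every direction, and so is meromorphic. Its sectorial solutions $h_I(w)\,g\,e^{Q+q_w}x^L$ differ on the overlaps by constant factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In both parts we take the $\alpha_i$ from Lemma \ref{local} and apply Proposition \ref{real}. The sectorial solutions pull back to horizontal sections of $P$, and restrict to sectorial solutions on each line. Their ratios are constant, whether they belong to the same pole or to different poles. So the systems on the lines all have the same monodromy and Stokes data.

(i) Let the $q_j$ be a vector space basis of the principal parts in $\Lambda$, and take $\br=(r;r,\dots,r)$ with $r$ large. By (\ref{lines}), the line with $t_i=a+\eps+\sum w_jm_j$ has its $i$th pole at $a$, with irregular type $Q+q_w$.

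(ii) Let the $q_j$ be the generators in (\ref{module}). We have
$$\alpha^0=g[L\,\rd x/x]+\Ad_g\big(x\partial_x(Q+q_w)\big)\frac{\rd x}x+\sum\Ad_g(q_j)\,\rd w_j.$$
The module $\Lambda$ is preserved by $x\partial_x$, and $\Lambda_+$ contains $x^r\Lambda$ and each $x^{r_j}q_j$. Since $A$ is adapted, it follows that $x^{r+1}\alpha^0(\partial_x)$ and $x^{r_j}\alpha^0(\partial_{w_j})$ are holomorphic. The same is then true of $\alpha_i$. Thus $\cE(\alpha_i)\subset\cE_{\br_i}$, as Proposition \ref{real} requires.

Equality holds if the values of these functions at the origin are linearly independent. For $r=0$ this says that the residue is nonzero, which is true. For $r\geq1$, a linear relation would give a series
$$q=c_0x^rQ'+\sum c_jx^{r_j-1}q_j$$
with $\Ad_gq$ holomorphic. The eigenvalues of $q$ would be bounded, and so $q\in\Lambda_+$. By (\ref{module}), all the coefficients would vanish. Hence $\h$ acts freely.

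Finally, write $t_i=\chi_i(t)+n_i$, with $n_i$ in the maximal ideal $\mathfrak m$ of $R_{\br_i}$. The $i$th pole on $X_t$ is at $\chi_i(t)$; put $\xi=\zeta-\chi_i(t)$. If $r=0$ there is nothing more to show. Otherwise $\rho_i$ maps $X_t$ to the curve $(x(\xi),w(\xi))$ determined by
$$\xi-n_i=c\,\sigma(x,w),$$
and $x(0)=0$. The irregular type on $X_t$ is the principal part of
$$Q(x(\xi))+\sum w_j(\xi)\,q_j(x(\xi)).$$
It lies in $\Lambda$, which is preserved by these substitutions, and it depends only on $n_i$.

At $n_i=\eps$ we have $c=1$, $x=\xi$ and $w=0$. Linearizing there gives
$$-\dot n_i=\dot c\,(\xi-\eps)+\dot x-\sum\dot w_jm_j.$$
Substituting $\eps$ for $\xi$ removes the first term on the right, and leaves
$$\dot n_i=-\dot x(\eps)+\sum\dot w_j(\eps)\,m_j.$$
The variation of the irregular type is $\dot xQ'+\sum\dot w_jq_j$ modulo $\Lambda_+$. So the derivative of the irregular type is the module homomorphism $\mathfrak m\to\Lambda/\Lambda_+$, with $\eps$ acting as $x$, that sends $\eps$ to $-xQ'$ and $m_j$ to $q_j$. By (\ref{module}) it is an isomorphism. The inverse function theorem completes the proof.
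\end{proof}

The gauge transformation in Lemma \ref{adapt} may make the bundle on $\CP_1$ non-trivial. The construction of $P$ and the proof of (ii) go through unchanged in that case, with $X_{t_0}$ a jumping line.

It follows that the isomonodromic deformations of any adapted system solve a reduction of the generalized anti-self-duality equations by an abelian group. The gauge group is $G$ and the twistor space is $\CP_{N-1}$, where $N=\dim\cB$. When $N=4$, this is a reduction of the ordinary anti-self-dual Yang--Mills equations by three commuting conformal symmetries.

For example, take $G={\rm SL}(2,\C)$ and one pole with $\deg Q=5/2$. Then $R=\C[\eps]/(\eps^4)$, and we recover the group used in \cite{MW2} for the first Painlev\'e equation.

Take instead $G={\rm SL}(3,\C)$ and one pole with $\deg Q=7/3$. This is the formal type behind the $(3,4)$ string equation \cite{Ha}. The admissible exponents fall into the two chains $7/3,\,4/3,\,1/3$ and $5/3,\,2/3$. So $\br=(3;2)$ and
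$$R=\C[\eps,m]\big/(\eps^4,\ \eps^2m,\ m^2).$$
The twistor space is $\CP_5$. Its lines form an eight-dimensional family, on which $H$ has five-dimensional orbits. This leaves three parameters, the number of times in that equation.

\end{document}
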